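\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\oo}{\mathbf o}
\newcommand{\rr}{\mathbf r}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\title{Frogs on trees: the last leaf decides}
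\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The susceptibility of the frog model on a finite graph is the shortest lifetime of the particles for which the epidemic reaches every vertex. On the $d$-ary tree of depth $n$, Hermon found its order of magnitude for particle densities $d^{-n}n^2\log d\le\la\le c\log n$. We prove that it is $(2+o(1))\frac n\la\log\frac n\la$ with high probability, for every $d\ge2$ and in the whole range $d^{-n}\ll\la\ll n$. We also prove that for every $\la=o(n)$ it is, with high probability, exactly the first time by which each leaf is reached by the walk of a particle from another vertex, whether or not that particle is ever woken. Finally, we identify the fluctuations, apart from a narrow window of very small densities. They are Gumbel for every fixed $\la$.
\end{abstract}

\section{Introduction and results}

The frog model is a system of random walks in which moving particles wake the sleeping particles that they meet. On the infinite $d$-ary tree it passes from transience to recurrence as the density of particles grows \cite{HJJ1}. This paper concerns finite trees, and the question of how long the particles must live for the infection to reach everyone.

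Fix $d\ge2$. Let $\cT_{d,n}$ be the $d$-ary tree of depth $n$, with vertex set $V$ of size $N$. At time zero the vertices hold independent $\Pois(\la)$ numbers of particles, where $\la=\la_n>0$. One more particle is planted at a vertex $\oo$, and only the particles at $\oo$ are awake. An awake particle takes $t$ steps of simple random walk (SRW), wakes all particles at the vertices it visits, and dies. Let $\cR_t$ be the set of vertices ever visited by awake particles. The \emph{susceptibility} is
\[\cS:=\min\{t:\cR_t=V\}.\]

The main theorem of Hermon \cite[Theorem 1]{Her} states that with high probability (w.h.p.)
\begin{equation}\label{e:old}
c\,\frac n\la\log\frac n\la\le\cS\le C\,\frac n\la\log\frac n\la .
\end{equation}
The lower bound is proved there for $d^{-n}n\log d\le\la=o(n)$, and the upper bound for $d^{-n}n^2\log d\le\la\le c'\log n$. Hermon conjectured that the upper bound remains true for $\la=o(n)$. As far as we know, \eqref{e:old} has not been improved since. Our first theorem confirms the conjecture, removes the lower restriction on $\la$, and finds the constant. All our results hold uniformly in the choice of $\oo$.

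\begin{maintheorem}\label{thm:1}
Let $\la=o(n)$. Let $M$ be the total number of particles, the planted one included, and let $U:=nN/M$. There is a constant $C=C(d)$ such that w.h.p.
\begin{equation}\label{e:main}
\Big|\frac{\cS}{2U}-\log U-\log\log U\Big|\le C\Big(1+\frac{\log n}{n}\log U\Big).
\end{equation}
In particular, if also $\la N\to\infty$, then
\[\frac{\cS}{\frac n\la\log\frac n\la}\longrightarrow2\qquad\text{in probability}.\]
\end{maintheorem}

For fixed $\la$ this reads $\cS=\frac{2n}\la(\log n+\log\log n+O(1))$. When $\la N$ is bounded it gives $\cS=(2+o(1))n^2N\log d/M$, so that even the leading term depends on the random number $M$.

The second theorem says what determines $\cS$. Let every particle pick its walk in advance. The \emph{isolation time} $\cD$ is the least $t$ such that each leaf $y\ne\oo$ is reached within $t$ steps by the walk of some particle which does not start at $y$. This definition ignores which particles are woken, and clearly $\cS\ge\cD$.

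\begin{maintheorem}\label{thm:2}
If $\la=o(n)$, then $\cS=\cD$ w.h.p.
\end{maintheorem}

The third theorem describes the fluctuations. Write $\rP_v$ for the law of SRW started at $v$ and $T_y$ for the hitting time of $y$. For a leaf $y$ set
\[\mu(t):=\la\sum_{v\ne y}\rP_v[T_y\le t].\]
This does not depend on $y$. Its asymptotics are given in Proposition \ref{p:mu}.

\begin{maintheorem}\label{thm:3}
Let $\la=o(n)$.
\begin{itemize}
\item[(i)] If $\la\ge d^{-o(n)}$, then
\[\sup_t\big|\PP[\cS\le t]-\exp(-d^ne^{-\mu(t)})\big|\to0 .\]
If $\la\gg\log n$, then $\cS$ is concentrated on two consecutive integers.
\item[(ii)] Suppose that $\la\ll\log n$ and that $\la N$ grows faster than every power of $n$. Let $t_n:=\min\{t:\PP[\cS\le t]\ge1/e\}$ and $\sigma_n:=\frac2\la\log_d\frac n\la$. Then
\[\PP[\cS\le t_n+x\sigma_n]\to\exp(-e^{-x})\qquad\text{for all }x\in\mathbb R .\]
\item[(iii)] If $1\ll\la N\ll(n/\log n)^2$, then $\sqrt{\la N}\big(\frac{\la\cS}{2n^2\log d}-1\big)$ converges in law to a standard Gaussian.
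\end{itemize}
\end{maintheorem}

\begin{rem}
The assumption $\la=o(n)$ covers all densities for which $\cS$ diverges. Indeed, by Theorem \ref{thm:1} and monotonicity in $\la$, the sequence $\cS$ is tight when $\la/n$ is bounded away from zero. The assumption cannot be dropped from Theorem \ref{thm:2}. To see this, let $\oo$ be the root and $\la=(d+1)n\log d$. Each downward edge away from the root is the first step of no particle with probability $d^{-n}$, independently of the others. We have $\cD=1$ if the $d^n$ lowest edges are all used, while $\cS=1$ also requires the $d^{n-1}$ edges above them. Hence $\liminf\PP[\cS>\cD]\ge e^{-1}(1-e^{-1/d})$.
\end{rem}

\subsection{Organization of the paper}
We construct the model in \S\ref{s:con} and state the random walk estimates that we need in \S\ref{s:aux}. In \S\ref{s:iso} we locate the isolation time. In \S\ref{s:spread} we show that slightly before that time the epidemic already covers almost all of every sufficiently large subtree. Theorems \ref{thm:1} and \ref{thm:2} are proved in \S\ref{s:12}, and Theorem \ref{thm:3} in \S\ref{s:3}. The appendix contains the proofs of the results of \S\ref{s:aux}.

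\subsection{Related work and further questions}
On tori of dimension at least two, Benjamini, Fontes, Hermon and Machado \cite{BFHM} showed that the susceptibility agrees to first order with the cover time by independent walks. Angel, Hermon and Shi \cite{AHS} extended this to heavy-tailed walks. Theorem \ref{thm:2} is an exact form of this principle on trees. It is analogous to the fact that the random graph process becomes connected when its last isolated vertex disappears \cite{BT}. The time that immortal frogs need to cover the tree behaves differently, and has a phase transition in $\la$ \cite{HJJ2}. We do not study it here.

When $M=1$, the susceptibility is the cover time of a single walk, whose leading term is due to Aldous \cite{Ald}. For the binary tree its second term, tightness and limit law are known \cite{DZ,BRZ,CLS,DRZ}. Rivera, Sauerwald and Sylvester \cite{RSS} found the cover time of the binary tree by many stationary walks up to constant factors.

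Several ideas below come from earlier work. The passage of the infection between sibling subtrees, the splitting of the particles into independent families, and the second moment estimate for the range of a walk are from \cite{Her}. The branching structure of local times and the use of a barrier are standard in the study of cover times of trees \cite{Ald,DZ,BRZ}. Lemma \ref{l:assoc} is a form of the covariance inequality for associated variables in \cite{New}. The closure properties of log-concavity used in the appendix are classical in reliability theory, see \cite{EMP}. We prove the versions that we use.

Theorem \ref{thm:3} leaves the limit law open when $(n/\log n)^2\lesssim\la N\le n^{O(1)}$. By Theorem \ref{thm:2}, this is now a question about independent walks. We expect the change from Gaussian to Gumbel fluctuations to occur at $\la N\asymp n^2$, but we do not prove this.

\subsection{Notation}
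We write $\rr$ for the root and $\cL$ for the set of leaves. The \emph{height} $\|v\|$ of a vertex is its distance from $\cL$. The subtree formed by $v$ and its descendants is $\cT_v$, and its set of leaves is $\cL_v$. The lowest common ancestor of $x$ and $y$ is $x\wedge y$. A SRW is denoted by $(X_s)$. Its hitting time of a set $Q$ is $T_Q$, and its first positive hitting time is $T_Q^+$.

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $d$ and change from line to line. We always take $n$ large. When a proof splits into cases according to the size of $\la_n$, we pass to a subsequence along which one case holds.

\section{Construction of the model}\label{s:con}

Each particle picks an infinite SRW from its initial position, independently of the others. We say that the particle \emph{visits $y$ by time $t$} if $y\in\{X_0,\dots,X_t\}$ for this walk, whether or not the particle is woken. The particles other than the planted one are called \emph{Poisson particles}. Their walks form a Poisson process on the space of paths, so families defined by disjoint sets of paths are independent. Given $M$, they start at $M-1$ independent uniform vertices.

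The set $\cR_t$ is the smallest set which contains $\oo$ and all vertices visited by time $t$ by particles starting in it. It is connected and increasing in $t$. In particular, it equals $V$ as soon as it contains $\cL$. It does not change if we delete or alter particles that start outside it.

\section{Auxiliary results on SRW on the tree}\label{s:aux}

The results of this section are proved in the appendix. We begin with some elementary bounds.

\begin{lem}\label{l:basic}
\begin{itemize}
\item[(i)] For all $v$ we have $\rE_vT_\cL\le3\|v\|$ and $\rP_v[T_\cL>s]\le d^{\|v\|/2}e^{-cs}$.
\item[(ii)] If $v\in\cT_w$, then $\rP_v[T_w>s]\le2\exp(-cs/d^{\|w\|})$.
\item[(iii)] Let $\|w\|\ge1$. A walk started in $\cT_w$ reaches $\cL$ before leaving $\cT_w$ with probability at least $1/2$. It stays in $\cT_w$ for $d^{\|w\|}$ steps with probability at least $1/4$.
\end{itemize}
\end{lem}

The constant $2$ in Theorem \ref{thm:1} comes from the next estimate.

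\begin{prop}\label{p:mu}
For $2\le t\le t'\le\min\{2t,d^n\}$ we have $c\la/\log t\le\mu(t)-\mu(t-1)\le\la$ and
\begin{align}
\mu(t)&=\frac{\la t}{2\log_dt}\big(1+O(1/\log t)\big),\label{e:mu}\\
\mu(t')-\mu(t)&=\frac{\la}{2\log_dt}\Big[(t'-t)\big(1+O(1/\log t)\big)+O(1)\Big].\label{e:dmu}
\end{align}
\end{prop}

\begin{lem}\label{l:q}
Let $t\le d^n$ be large and $k=\lceil\log_dt\rceil$. For distinct leaves $x,y$ with $\|x\wedge y\|=i$, the probability $q(x,y):=\rP_x[T_y\le t]$ satisfies
\[q(x,y)\le C\,\frac{(k-i)^++1}{k}\qquad\text{and}\qquad q(x,y)\le1-\frac{\min\{i,k\}}{2k}.\]
Moreover, $q$ is symmetric and $\sum_{x\in\cL\setminus\{y\}}q(x,y)\le t$.
\end{lem}

\begin{lem}\label{l:range}
\begin{itemize}
\item[(i)] For each $\delta\in(0,1]$ there is $c_\delta>0$ with the following property. Let $\|w\|=k$ be large, $s\ge\delta d^k$ and $x\in\cL_w$. Then $\rP_x[T_y\le s]\ge c_\delta/k$ for all $y\in\cL_w$. For all $Q\subseteq\cL_w$ with $|Q|\ge d^k/2$,
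\[\rP_x\big[|\{X_0,\dots,X_s\}\cap Q|\ge c_\delta d^k/k\big]\ge c_\delta .\]
\item[(ii)] Let $n\ll t\le\sqrt n\,d^n$. From any starting vertex, w.h.p.\ the walk visits by time $t$ at least $ct/(\sqrt n\log t)$ leaves of a single subtree of height $\lfloor\log_d(t/\sqrt n)\rfloor$.
\end{itemize}
\end{lem}

Fix a height $h<n$. An \emph{entry} is a step from height $h+1$ to height $h$. An entry at $w$ is followed by an \emph{excursion} in $\cT_w$, that is, a SRW from $w$ run until it steps to the parent of $w$. Given the locations of the successive entries, the excursions are independent and have this law. The following lemma allows us to measure time by counting entries. Let
\[\tau_h:=2(N-1)d^{h-n},\qquad m^-(t):=\lfloor(1-n^{-2})t/\tau_h\rfloor,\qquad m^+(t):=\lceil(1+n^{-2})t/\tau_h\rceil .\]

\begin{lem}\label{l:clock}
Let $d^h\ge n$ and $t\ge n^{10}d^h$. From any starting vertex, with probability at least $1-e^{-n^2}$ the number of entries by time $t$ lies in $(m^-(t),m^+(t)]$.
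\end{lem}

Let $F_h(a)$ be the probability that $a$ independent excursions in a subtree of height $h$ leave one of its leaves unvisited.

\begin{prop}\label{p:F}
For $h\ge2$ and $a\ge0$,
\begin{equation}\label{e:F}
ch^{-3}\min\{1,d^he^{-a/h}\}\le F_h(a)\le d^he^{-a/(h+1)} .
\end{equation}
If $b$ is a positive integer and $a\ge\lceil h^2\log d\rceil+b$, then
\begin{equation}\label{e:hazard}
\frac1{h+1}-\frac{C\log h}{b}\le\log\frac{F_h(a)}{F_h(a+1)}\le\frac1h .
\end{equation}
\end{prop}

\section{Bounds on the isolation time}\label{s:iso}

\subsection{Correlations between isolated leaves}
Let $t\le d^n$ be large and write $k=\lceil\log_dt\rceil$ and $\mu=\mu(t)$. For a leaf $y$, let $I_y$ be the indicator that no Poisson particle from $V\setminus\{y\}$ visits $y$ by time $t$. Then $\E I_y=e^{-\mu}$, and we put $\Lambda=\Lambda(t):=d^ne^{-\mu}$. The planted particle visits at most $t+1$ leaves and is independent of the $I_y$, so
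\begin{equation}\label{e:plant}
0\le\PP[\cD\le t]-\PP[I_y=0\text{ for all }y]\le(t+1)e^{-\mu}.
\end{equation}

For distinct leaves $x,y$, let $\nu=\nu(x,y)$ be the mean number of Poisson particles that start outside $\{x,y\}$ and visit both leaves by time $t$. Then $\E[I_xI_y]=e^{-2\mu+\nu}$. The strong Markov property at $T_{\{x,y\}}$ gives $\nu\le q(2\mu-\nu)$, where $q=q(x,y)$. Hence $2\mu-\nu\ge2\mu/(1+q)\ge\mu(1+\frac{1-q}2)$. By Lemma \ref{l:q}, with $i=\|x\wedge y\|$,
\begin{equation}\label{e:pair}
\nu\le2q\mu\qquad\text{and}\qquad2\mu-\nu\ge\mu\Big(1+\frac{\min\{i,k\}}{4k}\Big).
\end{equation}

\begin{lem}\label{l:assoc}
For every partition $Q_1,\dots,Q_m$ of $\cL$,
\[0\le\PP[I\equiv0\text{ on }\cL]-\prod_a\PP[I\equiv0\text{ on }Q_a]\le\sum_{a<b}\ \sum_{x\in Q_a,\,y\in Q_b}\Cov(I_x,I_y).\]
\end{lem}
\begin{proof}
Let $J_Q:=\max_{y\in Q}I_y$ and $S_Q:=\sum_{y\in Q}I_y$. Both $J_Q$ and $S_Q-J_Q$ are decreasing functions of the Poisson process. Harris' inequality therefore gives $0\le\Cov(J_Q,J_{Q'})\le\Cov(S_Q,S_{Q'})$. Apply this with $Q=Q_1\cup\dots\cup Q_{b-1}$ and $Q'=Q_b$, and use induction on $b$.
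\end{proof}

\subsection{Short walks}
\begin{lem}\label{l:short}
Suppose that $t\to\infty$, $k\le n/16$ and $\frac12n\log d\le\mu\le2n\log d$. Then $\PP[\cD\le t]\le C/\Lambda+o(1)$. If moreover $k=o(n)$, then $\PP[\cD\le t]=e^{-\Lambda}+o(1)$.
\end{lem}
\begin{proof}
The error in \eqref{e:plant} is $o(1)$. Fix $y$ and consider $\sum_{x\ne y}\Cov(I_x,I_y)$. Since $e^{-\mu/(8k)}\le1/d$, by \eqref{e:pair} the leaves with $\|x\wedge y\|\le k$ contribute at most
\[e^{-\mu}\sum_{i\ge1}d^ie^{-\mu i/(4k)}\le2e^{-\mu}e^{-\mu/(8k)}.\]
For the other leaves $q\le1/4$, so $\Cov(I_x,I_y)\le e^{-2\mu}\nu e^\nu\le2q\mu e^{-3\mu/2}$. They contribute at most $2t\mu e^{-3\mu/2}=o(e^{-\mu})$. Summing over $y$, the total covariance is at most $(2e^{-\mu/(8k)}+o(1))\Lambda$.

The first claim now follows from Chebyshev's inequality. It implies the second claim along subsequences on which $\Lambda\to\infty$. When $\Lambda$ is bounded and $k=o(n)$, the total covariance is $o(1)$, and we apply Lemma \ref{l:assoc} with the partition into singletons.
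\end{proof}

\subsection{Long walks}
For long walks the unvisited leaves form clusters, and we use Proposition \ref{p:F} in place of the plain second moment.

\begin{lem}\label{l:long}
There is $A_0=A_0(d)$ with the following property. Condition on $M$. Let $t\ge d^{n/17}$ and $\kappa:=\min\{n,\log_dt\}$, and suppose that
\[\frac{Mt}{2N}\le\kappa\,(n\log d-A_0\log n).\]
Then with probability $1-o(1)$, uniformly in $M$ and $t$, some leaf is visited by no particle by time $t$.
\end{lem}
\begin{proof}
Let $h=\lfloor\kappa-10\log_dn\rfloor$ and let $W$ be the set of vertices of height $h$. Then $|W|\ge n^{10}$ and $M\le Cn^{-8}|W|$. By Lemma \ref{l:clock}, w.h.p.\ no walk makes more than $m=m^+(t)$ entries by time $t$. So it suffices to find an unvisited leaf when each walk is run until the end of its $m$th excursion.

Condition on the initial positions and on the locations of these $Mm$ entries. The average number of entries per vertex of $W$ is at most $(1+2n^{-2})Mt/(2N)$. Hence at least $2|W|/n$ vertices $w\in W$ receive at most
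\[a:=\lfloor(1+3/n)\,\kappa\,(n\log d-A_0\log n)\rfloor\]
entries. For at least $|W|/n$ of them no particle starts in $\cT_w$. Each such subtree contains an unvisited leaf with conditional probability at least $F_h(a)$, independently of the others.

We have $\kappa/h=1+O(\log n/n)$. Thus $d^ne^{-a/h}\ge n^5$ if $A_0$ is large, and \eqref{e:F} gives $F_h(a)|W|/n\ge cn^{-4}\min\{n^{10},n^5\}\to\infty$.
\end{proof}

\subsection{The window containing the isolation time}\label{s:window}
By \eqref{e:mu} we can fix $K=K(d)$ such that $\mu(d^{n-1})\ge2n\log d$ whenever $\la N\ge Kn^2$. We say that there are \emph{many particles} if $\la N\ge Kn^2$ and $\la=o(n)$. The remaining case is treated in \S\ref{s:few}. With many particles, and for a large constant $A=A(d)$, define
\[t_-:=\max\{t:\mu(t)\le n\log d-A\log n\},\qquad t_+:=\min\{t:\mu(t)\ge n\log d+\log n\}.\]
Then $t_+\le d^{n-1}$, and $t_-\to\infty$ because $\la=o(n)$. For $t\in[t_-,t_+]$ we have
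\begin{equation}\label{e:near}
|\mu(t)-n\log d|\le A\log n+\la .
\end{equation}
Put $u=n/\la$. By \eqref{e:mu}, such $t$ satisfy $t/\log t=2u\big(1+O(\frac1{\log t}+\frac{\log n}n+\frac1u)\big)$. It follows that
\begin{equation}\label{e:tpm}
t=2u\Big[\log u+\log\log u+O\Big(1+\frac{\log n}n\log u\Big)\Big]\qquad\text{and}\qquad\la t\asymp n\log t .
\end{equation}

\begin{prop}\label{p:D}
If there are many particles and $A$ is large enough, then $t_-<\cD\le t_+$ w.h.p.
\end{prop}
\begin{proof}
First, $\PP[\cD>t_+]\le\Lambda(t_+)\le1/n$. For the lower bound let $t=t_-$. If $k\le n/16$, apply Lemma \ref{l:short}, noting that $\Lambda\ge n^A$. Otherwise $t\ge d^{n/17}$. W.h.p.\ $M\le\la N(1+\log n/n)$, and then \eqref{e:mu} gives $Mt/(2N\log_dt)\le n\log d-(A-C)\log n$. So Lemma \ref{l:long} applies.
\end{proof}

\section{The spread of the infection}\label{s:spread}

In this section there are many particles, $t=t_-$ and $k=\lceil\log_dt\rceil$. Thus
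\[k\to\infty,\qquad k<n,\qquad\la d^k\asymp\la t\asymp nk .\]
A \emph{block} is a subtree $\cT_w$ with $\|w\|=k$. Let $\cH$ be the event that every block has at most $k^{-3}d^k$ leaves outside $\cR_t$.

\begin{prop}\label{p:spread}
The event $\cH$ holds w.h.p.
\end{prop}

Give the Poisson particles independent uniform colours in $\{0,1,2,3\}$. We reveal them gradually and build a growing set $\cA$ of leaves that are known to lie in $\cR_t$. A block is \emph{infected} if more than half of its leaves are in $\cA$. Colour 1 spreads the infection within a block, and colour 2 carries it between sibling subtrees. Colour 0 relays it downwards when $t$ is too short for one particle to reach the leaves. Colour 3 is saved for the end. The colour 1 particles at a leaf are never revealed before that leaf joins $\cA$.

\subsection{Infecting a block from a small seed}
\begin{lem}\label{l:seed}
Let $\omega=\omega_n\to\infty$. Suppose that at least $\omega/\la$ new leaves of a block $B$ have just joined $\cA$. Then, whatever has been revealed so far, with conditional probability $1-o(1)$ we can infect $B$ by revealing colour 1 particles. Only leaves of $B$ join $\cA$ in the attempt.
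\end{lem}
\begin{proof}
In a \emph{round} we reveal, one at a time, the colour 1 particles at the most recently added set of leaves. We add to $\cA$ the leaves of $B$ that they visit by time $t$. As long as $B$ is not infected, Lemma \ref{l:range}(i) shows that each particle adds at least $cd^k/k$ leaves with conditional probability at least $c$. So, except with probability $e^{-cm}$, a round with $m$ particles either infects $B$ or adds at least $cmd^k/k$ leaves.

W.h.p.\ the first round has at least $\omega/8$ particles. If it does not infect $B$, then w.h.p.\ the leaves that it adds hold at least $c\omega\la d^k/k\ge c\omega n$ particles of colour 1. A second round cannot add $c\omega nd^k/k>d^k$ leaves, so w.h.p.\ it infects $B$.
\end{proof}

The lemma applies also to a block on which earlier attempts have failed. This will allow us to make many attempts in succession.

\subsection{Downward relays at high density}\label{s:relay}
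Suppose in this subsection that $\la>\sqrt{\log n}$, so that $k\le C\log n$. Reveal all particles of colour 0. Call the edge from a vertex to its child \emph{open} if it is the first step of one of them. Edges are closed independently, each with probability at most $\epsilon:=e^{-\la/(4d+4)}$.

A vertex of height $k$ is \emph{good} if open downward paths join it to more than half of the leaves of its block. A higher vertex is good if an open edge joins it to a good child. Thus, once a good vertex $v$ is known to lie in $\cR_t$, we can infect a block in $\cT_v$.

A vertex of height $k$ fails to be good with probability at most $b:=2k\epsilon\le e^{-c\la}$, by Markov's inequality. Since $(\epsilon+b)^2\le b$, the same bound holds at all greater heights. Vertices of equal height are good independently. Hence, except with probability $N2^{d^k}b^{d^k/2}\le Ne^{-cnk}=o(1)$,
\begin{equation}\label{e:good}
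\text{if $\|v\|\ge2k$, at least half of the vertices of $\cT_v$ of height $\|v\|-k$ are good.}
\end{equation}
From now on we assume \eqref{e:good} when $\la>\sqrt{\log n}$.

\subsection{The first block}
W.h.p.\ we can infect one block. If $\la\le\sqrt{\log n}$, then $t\gg n$. By Lemma \ref{l:range}(ii), the planted particle w.h.p.\ visits $ct/(k\sqrt n)\ge c\sqrt n/\la$ leaves of one block, and Lemma \ref{l:seed} applies. If $\la>\sqrt{\log n}$ and $\|\oo\|\ge k$, then $\oo$ is good w.h.p. If $\la>\sqrt{\log n}$ and $\|\oo\|<k$, then w.h.p.\ the planted particle reaches a leaf by time $t$. As $\la\to\infty$, one leaf suffices for Lemma \ref{l:seed}.

\subsection{The recursion step}
Suppose that some blocks are infected and others are not. Take a lowest vertex $w$ such that $\cT_w$ contains blocks of both kinds. It has children $v,v'$ such that all blocks in $\cT_v$ are infected and no block in $\cT_{v'}$ is. We show that we can infect a block of $\cT_{v'}$, except with conditional probability $e^{-c\la t}$. There are at most $N$ such steps and $\la t\gg n$, so it will follow that w.h.p.\ all blocks become infected.

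We use the colour 2 particles that start in $\cT_v$ and are in $\cT_{v'}$ at time $t$. These families are disjoint for distinct ordered pairs of siblings, and no pair is used twice. So the present family is independent of everything revealed so far.

Let $Q$ be the set of $z\in\cT_v$ with $\cL_z\cap\cA\ne\emptyset$. More than half of $\cL_v$ lies in $\cA$. Hence $Q$ contains at least half of each level of $\cT_v$, and $Q\subseteq\cR_t$ because $\cR_t$ is connected. By reversibility, symmetry and Lemma \ref{l:basic}(iii),
\begin{equation}\label{e:flux}
\begin{split}
\sum_{z\in Q}\rP_z[T_w\le t/4]&=\sum_{1\le s\le t/4}\ \sum_{z\in Q}\frac{\deg w}{\deg z}\,\rP_w[X_s=z,\ T_w^+>s]\\
&\ge\frac14\sum_{1\le s\le t/4}\rP_w[X_1=v,\ T_w^+>s]\ge ct .
\end{split}
\end{equation}
After hitting $w$, a walk steps to $v'$ with probability at least $1/(d+1)$. We now define when a particle of the family that starts in $Q$ is \emph{useful}.

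\emph{Case 1: $\|v\|\le t/48$.} The particle is useful if by time $t$ it visits at least $cd^k/k$ leaves outside $\cA$ in a single block of $\cT_{v'}$. By Lemma \ref{l:basic}(i) and (iii), a walk from $v'$ reaches a leaf within $t/4$ steps, without leaving $\cT_{v'}$, with probability at least $1/4$. The block of that leaf is not infected. By Lemma \ref{l:range}(i), the walk visits the required number of leaves within $t/4$ further steps with probability at least $c$.

\emph{Case 2: $\|v\|>t/48$.} Then $t<48n$, so $\la\ge c\log n$ by \eqref{e:tpm}, and also $\|v\|\ge2k$. The particle is useful if it visits a good vertex of $\cT_{v'}$ by time $t$. With probability at least $1/4$, a walk from $v'$ descends $k$ levels within $t/4$ steps without leaving $\cT_{v'}$. Its position is then uniform on that level of $\cT_{v'}$, so by \eqref{e:good} it is good with probability at least $1/2$.

In both cases, from the moment it completes its task, the walk stays in $\cT_{v'}$ until time $t$ with probability at least $1/4$. Together with \eqref{e:flux}, this shows that the intensity of useful particles is at least $c\la t$. The bound holds for every value of $\cA$ for which $\cT_{v'}$ has no infected block.

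Split the family uniformly at random into $\lceil\la t\rceil$ independent subfamilies and reveal them in turn. Each contains a useful particle with conditional probability at least $c$. In Case 2 this infects a block. In Case 1 we add the $cd^k/k\ge cn/\la$ new leaves to $\cA$ and apply Lemma \ref{l:seed}, which infects the block with conditional probability at least $1/2$. Thus all attempts fail with probability at most $e^{-c\la t}$, as claimed.

\subsection{From half of a block to almost all of it}
Condition on the exploration so far, and suppose that all blocks are infected. Fix a block $B$ and an integer $j$. Let $l=\lceil4\log_dk\rceil$. Call a $j$-tuple of leaves of $B$ \emph{separated} if $\|y\wedge y'\|>k-l$ for any two of its entries.

Consider a walk of length $t$ from a leaf of $B$, and let $Z$ be the number of entries of a given separated tuple that it visits. Lemma \ref{l:range}(i) gives $\rE Z\ge cj/k$. Lemma \ref{l:q} gives $\rE[Z\mid Z\ge1]\le1+Cjl/k\le2$. So $\rP[Z\ge1]\ge cj/(2k)$. The colour 3 particles from $\cA\cap B$ therefore miss the whole tuple with probability at most $e^{-c_1jn}$, where $c_1>0$ does not depend on $j$.

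If these particles miss more than $k^{-3}d^k$ leaves of $B$, then they miss at least $(k^{-3}d^k/2)^j$ separated tuples, since each chosen entry excludes at most $k^{-4}d^k$ leaves. By Markov's inequality this has probability at most $(2k^3)^je^{-c_1jn}$. This is $o(d^{-n})$ when $j$ is a large constant. A union bound over the blocks proves Proposition \ref{p:spread}. \qed

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{s:12}

\subsection{Many particles}
We keep $t=t_-$ and $k$ from \S\ref{s:spread}, and write $\cR=\cR_t$, $\mu=\mu(t)$ and $\Lambda=\Lambda(t)$.

On $\cH$ the set $\cR$ is connected and meets every block. Its complement is therefore a union of subtrees $\cT_v$ of height less than $k$, and it contains at most a fraction $k^{-3}$ of each level of each block. For a leaf $y$, the function $v\mapsto\rP_v[T_y\le t]$ is constant on each level of each block not containing $y$. Bounding it by 1 on the block of $y$, we find that on $\cH$
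\begin{equation}\label{e:loss}
\la\sum_{v\notin\cR}\rP_v[T_y\le t]\le2\la k^{-3}d^k+k^{-3}\mu\le C\mu/k^2 .
\end{equation}

\begin{lem}\label{l:two}
Let $y$ be a leaf, let $x\ne y$ be any vertex, and let $i=\|x\wedge y\|$. Then
\[\PP[\cH,\ x\notin\cR,\ y\notin\cR]\le\exp\Big(-\mu-\mu\,\frac{\min\{i,k\}}{8k}\Big).\]
\end{lem}
\begin{proof}
On the event in question all of $\cT_x$ lies outside $\cR$. So we may replace $x$ by a leaf $x'\in\cL_x$ with $\|x'\wedge y\|=i$, and assume that $x$ is a leaf.

Remove the Poisson particles that visit $\{x,y\}$ by time $t$. Let $\cR'$ be the set reached by the epidemic without them. It is independent of the removed particles, whose mean number is at least $2\mu-\nu(x,y)$. On our event $\cR'=\cR$. Hence $\cR'$ satisfies \eqref{e:loss} for both $x$ and $y$, and no removed particle starts in $\cR'$. Given such an $\cR'$, the latter has probability at most $\exp(-2\mu+\nu(x,y)+C\mu/k^2)$. Now use \eqref{e:pair}.
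\end{proof}

Call $(x,y)$ a \emph{bad pair} if $y$ is a leaf, $x\ne y$, neither vertex lies in $\cR$, and a particle from $x$ visits $y$ by time $t_+$. The event in Lemma \ref{l:two} is determined by the particles that do not start at $x$. We split according to whether $\|x\wedge y\|\le k/2$, and use $\la d^{k/2}\le Cnkd^{-k/2}$. The expected number of bad pairs on $\cH$ is then at most
\[\Lambda\Big(2\la d^{k/2}e^{-\mu/(8k)}+\mu(t_+)e^{-\mu/16}\Big)\le C\Lambda n^2e^{-c(k+n/k)} .\]
By \eqref{e:near} we have $\Lambda\le n^Ae^\la$. Also $\la\le Cnk/t=o(n/k)$ and $k+n/k\ge2\sqrt n$. So the bound tends to zero. By Proposition \ref{p:spread}, w.h.p.\ there is no bad pair.

Suppose that there is no bad pair and that $t_-<\cD\le t_+$, which holds w.h.p.\ by Proposition \ref{p:D}. Each leaf $y\notin\cR$ is visited by time $\cD$ by a particle from some $x\ne y$. Since $(x,y)$ is not bad, $x\in\cR\subseteq\cR_\cD$, and so $y\in\cR_\cD$. Thus $\cR_\cD$ contains every leaf, and $\cS=\cD$.

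Finally, $U=(n/\la)(1+O(\log n/n))$ w.h.p., so \eqref{e:main} follows from \eqref{e:tpm}. \qed

\subsection{Few particles}\label{s:few}
Now let $\la N<Kn^2$, so that $M\le2Kn^2$ w.h.p. Let $\cC$ be the first time by which each leaf is visited by some particle, initial positions included. Then $\cC\le\cD\le\cS$. Put
\[s_\pm:=\Big\lfloor\frac{2Nn}M\big(n\log d\pm(A_0+1)\log n\big)\Big\rfloor .\]
We show that w.h.p.\ $s_-<\cC\le s_+$, and that w.h.p.\ all particles are woken when the lifetime is $s_-$. Together these give $\cS=\cD=\cC$. They also give \eqref{e:main}, because $\log U=n\log d+O(\log n)$.

\medskip\noindent\emph{The lower bound on $\cC$.} Since $s_-\ge cN$, Lemma \ref{l:long} applies with $t=s_-$ and $\kappa\ge n-C$.

\medskip\noindent\emph{The upper bound on $\cC$.} Fix a leaf $y$. Let $P_*$ be the transition matrix of the walk killed at $y$, and let $1-\gamma$ be its Perron eigenvalue. The row sums of $(I-P_*)^{-1}$ are the numbers $\rE_vT_y$. By Lemma \ref{l:basic}(ii) and the commute time identity,
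\[1/\gamma\le\max_v\rE_vT_y\le\max_v\rE_vT_\rr+\rE_\rr T_y\le2N(n+C).\]
By reversibility, a stationary walk avoids $y$ for $s$ steps with probability at most $e^{-\gamma s}$. The first leaf visited by a stationary walk is uniform, so the same bound holds for a walk started at a uniform leaf.

Condition on $M$. Wait until each Poisson particle hits $\cL$, and until the planted particle hits $\rr$ and then $\cL$. Given these waiting times, the leaves reached are independent and uniform. By Lemma \ref{l:basic}, w.h.p.\ the waiting times add up to at most $N\sqrt n$. In that case $y$ is unvisited at time $s_+$ with conditional probability at most
\[\exp\Big(-\frac{Ms_+-N\sqrt n}{2N(n+C)}\Big)=o(d^{-n}).\]

\medskip\noindent\emph{All particles are woken.} Let $t\ge N/(3K)$. Cut a walk of length $t$ into pieces of length comparable to $N$. In each piece, wait for the walk to hit $\cL$ and apply Lemma \ref{l:range}(i) with $w=\rr$. Given a leaf, any other vertex lies on the path from it to a suitable second leaf. So for all vertices $x,z$,
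\begin{equation}\label{e:miss}
\rP_x[T_z>t]\le e^{-ct/(Nn)} .
\end{equation}
Moreover, until half of the leaves have been visited, each piece finds $cN/n$ new leaves with conditional probability at least $c$. Hence
\begin{equation}\label{e:grow}
\text{if $mt\gg N$, then $m$ walks of length $t$ w.h.p.\ visit at least $c\min\{N,mt/n\}$ leaves.}
\end{equation}

If $\la N\le\sqrt n$, then w.h.p.\ $M\le n^{2/3}$. By \eqref{e:miss}, the planted particle alone w.h.p.\ visits all initial positions by time $s_-$.

Suppose that $\la N>\sqrt n$. Then w.h.p.\ $s_-\ge t:=\lfloor n^2/(2\la)\rfloor\ge N/(3K)$, and we use the lifetime $t$. The planted particle w.h.p.\ visits at least $c\sqrt n/\la$ leaves. This follows from \eqref{e:grow} if $\la N\le n^{3/2}$, and from Lemma \ref{l:range}(ii) otherwise.

Split the Poisson particles into two independent families of equal density. W.h.p.\ the planted particle wakes at least $c\sqrt n$ particles of the first family. By \eqref{e:grow}, these w.h.p.\ visit at least $c\min\{N,t/\sqrt n\}$ leaves, and so wake $m\ge c\min\{\la N,n^{3/2}\}$ particles of the second family. Condition on all initial positions and on the walks used so far. By \eqref{e:miss}, these $m$ particles miss a given vertex with probability at most $e^{-cmt/(Nn)}\le e^{-c\sqrt n}$. A union bound over the $M$ initial positions completes the proof. \qed

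\section{Proof of Theorem \ref{thm:3}}\label{s:3}

\subsection{Parts (i) and (iii)}
In part (i) there are many particles, and $\log t_+=o(n)$ by \eqref{e:tpm}. Lemma \ref{l:short} and Theorem \ref{thm:2} give the approximation uniformly on $[t_-,t_+]$. It extends to all $t$ by monotonicity, since $\Lambda(t_-)\to\infty$ and $\Lambda(t_+)\to0$. If $\la\gg\log n$, then by Proposition \ref{p:mu} the increments of $\mu$ on $[t_-,t_+]$ tend to infinity uniformly. This gives concentration on two consecutive values.

In part (iii), Theorem \ref{thm:1} gives $\cS=2n^2NM^{-1}\log d\,(1+O(\log n/n))$ w.h.p. The claim follows from the central limit theorem for $M$.

\subsection{Part (ii): a reduction}
Again there are many particles. Write $\sigma=\sigma_n$ and note that $\sigma\to\infty$. Let
\[\cI:=\{t:|\mu(t)-n\log d|\le2A\log n\}.\]
The estimates \eqref{e:tpm} hold on $\cI$. By \eqref{e:dmu}, increasing $t\in\cI$ by $x\sigma$, with $x$ bounded, increases $\mu(t)$ by $x+o(1)$. In particular, $\cI$ contains all integers within $O(\sigma)$ of $[t_-,t_+]$. It suffices to find a function $\Lambda^*$ such that
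\begin{equation}\label{e:goal}
\PP[\cD\le t]=e^{-\Lambda^*(t)}+o(1)\qquad\text{and}\qquad\frac{\Lambda^*(t')}{\Lambda^*(t)}=e^{-(t'-t)/\sigma}+o(1)
\end{equation}
whenever $t,t'\in\cI$ and $0\le t'-t=O(\sigma)$. Indeed, $t_n\in(t_-,t_+]$ by Proposition \ref{p:D} and Theorem \ref{thm:2}. Applying \eqref{e:goal} to $t_n-1$ and $t_n$ shows that $\Lambda^*(t_n)\to1$, and part (ii) follows.

If $\log t_+=o(n)$, we take $\Lambda^*=\Lambda$ and use part (i). So we may assume that $k:=\lceil\log_d\max\cI\rceil\ge\epsilon n$ for a fixed $\epsilon>0$, on which constants may now depend. Then $\la t\asymp n^2$ on $\cI$, and the hypothesis on $\la N$ says that
\[\omega:=(n-k)/\log n\to\infty .\]
Let $r=\lceil11\log_dn\rceil$ and $h=k-r$, and fix a vertex $w$ of height $h$. Define
\[p(t):=\PP[\text{at time $t$, }I_y=1\text{ for some }y\in\cL_w],\qquad\Lambda^*(t):=d^{n-h}p(t).\]

If $\|x\wedge y\|>h$, then $\nu(x,y)\le C\log n$ by \eqref{e:pair} and Lemma \ref{l:q}. Thus $\Cov(I_x,I_y)\le n^Ce^{-2\mu(t)}q(x,y)$. The sum over all such pairs is at most $n^Cd^{k-n}=o(1)$. Both $p(t)$ and the error in \eqref{e:plant} are also at most $n^Cd^{k-n}$. Lemma \ref{l:assoc}, applied to the subtrees of height $h$, proves the first half of \eqref{e:goal}.

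\subsection{Part (ii): the ratio limit}
Take the first $m$ entries to height $h$ of each Poisson particle that starts outside $\cT_w$. Let $Y(m)$ be the total number of them that occur at $w$, and let $\varphi(m):=\E F_h(Y(m))$. By Lemma \ref{l:clock},
\begin{equation}\label{e:sand}
e^{-\la|\cT_w|}\varphi(m^+(t))-\la Ne^{-n^2}\le p(t)\le\varphi(m^-(t))+\la Ne^{-n^2},
\end{equation}
and $\la|\cT_w|=O(n^{-8})$. Let $m\le m'$ be any two of the four numbers $m^\pm(t),m^\pm(t')$. Write $Y=Y(m)$ and $\Delta=Y(m')-Y(m)$.

We first show that $Y$ and $\Delta$ are concentrated. After an entry at $w$, a walk makes on average $r-1$ further entries at $w$ before it hits the ancestor of $w$ of height $k$. From then on, by symmetry, each entry is at $w$ with probability at most $d^{-r}$. Since $m'\le Cd^r$, we have $r+m'd^{-r}\le g:=C\log n$. The Markov property now shows that the contribution $\xi$ of one particle to $Y$, or to $\Delta$, satisfies $\rE\xi^j\le j!\,g^{j-1}\rE\xi$. By the exponential formula for Poisson processes,
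\begin{equation}\label{e:mgf}
\log\E e^{\theta(Z-\E Z)}\le2g\theta^2\,\E Z\qquad\text{for }Z\in\{Y,\Delta\}\text{ and }|\theta|\le\frac1{2g}.
\end{equation}

By symmetry, $\E Y(m)=\la Nmd^{h-n}+O(\la|\cT_w|g)$. Hence
\begin{equation}\label{e:meanY}
\E Y(m^\pm(t))=\la t/2+O(1),
\end{equation}
and likewise for $t'$. In particular $\E\Delta=O(n)$. By \eqref{e:mu},
\[\E Y=nk\log d+O(n\log n)\ge h^2\log d+c\,\omega n\log n .\]
Let $\cB$ be the event that $Y<\E Y-\sqrt\omega\,n\log n$ or $|\Delta-\E\Delta|>n^{3/4}$. By \eqref{e:mgf}, $\PP[\cB]$ decays faster than every power of $n$. Outside $\cB$ we can apply \eqref{e:hazard} with $b\ge c\omega n\log n$, which gives
\[F_h(Y+\Delta)=F_h(Y)\,e^{-\E\Delta/h+o(1)} .\]

The event $\cB$ contributes negligibly to $\varphi(m)$. Indeed, by \eqref{e:F}, the Cauchy--Schwarz inequality and \eqref{e:mgf},
\[\E[F_h(Y);\cB]\le d^h\big(\E e^{-2Y/(h+1)}\big)^{1/2}\,\PP[\cB]^{1/2}\le n^Cd^he^{-\E Y/h}\,\PP[\cB]^{1/2}.\]
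On the other hand, $Y\le\E Y+n\log n$ w.h.p., so \eqref{e:F} gives $\varphi(m)\ge n^{-C}d^he^{-\E Y/h}\ge e^{-Cn}$. Since $F_h(Y+\Delta)\le F_h(Y)$, we conclude that
\[\varphi(m')/\varphi(m)=e^{-\E\Delta/h}+o(1).\]

With \eqref{e:meanY}, this shows that the two sides of \eqref{e:sand} have ratio $1+o(1)$. It then shows that $p(t')/p(t)=e^{-\la(t'-t)/(2h)}+o(1)$. Since $2h/\la=(1+o(1))\sigma$, this is the second half of \eqref{e:goal}. \qed

\appendix
\section{Appendix: Hitting, range and covering estimates}

Let $H_s:=\|X_s\|$. This is a birth and death chain which, away from $0$ and $n$, steps down with probability $d/(d+1)$. For a leaf $y$, let $y_i$ be its ancestor of height $i$. We write $p^s$ for the transition probabilities of SRW and $G_s:=\sum_{r=0}^sp^r$.

\subsection{Hitting estimates}

\begin{proof}[Proof of Lemma \ref{l:basic}]
Off $\cL$, the drift of $H$ is at most $-1/3$, and the mean of $d^{H/2}$ contracts by a fixed factor in each step. This gives (i). The mean time to go from $v$ to its parent is $2|\cT_v|-1$. Hence $\rE_vT_w\le Cd^{\|w\|}$ for $v\in\cT_w$, and (ii) follows by iterating Markov's inequality.

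For (iii), let $h=\|w\|<n$, the case of the root being trivial. From height $i\le h$, the chain reaches $h+1$ before $0$ with probability $(d^i-1)/(d^{h+1}-1)$. This is at most $1/2$, and at most $d^{-h}$ if $i=1$. A walk from a leaf leaves $\cL$ at most $d^h/2$ times early enough to exit $\cT_w$ by time $d^h$. A union bound gives (iii).
\end{proof}

We next estimate the Green function. Start the walk at a leaf $y$ and let $J_s:=\max_{r\le s}H_r$. By symmetry,
\begin{equation}\label{e:sym}
\text{given $(H_r)_{r\le s}$, the vertex $X_s$ is uniform on its level of $\cT_{y_{J_s}}$.}
\end{equation}
For $1\le s\le2d^n$, Lemma \ref{l:basic}(ii) gives $\rE_yd^{-J_s}\le d^{-n}+\sum_{i<n}d^{-i}\rP_y[T_{y_{i+1}}>s]\le C/s$. Therefore
\begin{equation}\label{e:heat}
\rP_y[X_s\in\cT_{y_l}]\le Cd^l/s,\qquad\text{and in particular}\qquad p^s(y,y)\le C/s .
\end{equation}
From $v\in\cT_{y_j}$, the mean number of visits to $y$ before $T_{y_j}$ is $j-\|v\wedge y\|$, by the resistance formula for the Green function. By symmetry, $p^r(y_j,y)\le d^{-j}$ for all $r$. Hence
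\begin{equation}\label{e:Gup}
G_s(v,y)\le j-\|v\wedge y\|+(s+1)d^{-j}\qquad\text{for }\|v\wedge y\|\le j\le n .
\end{equation}
Conversely, let $s\le d^n$ and $k=\lceil\log_ds\rceil$. The mean number of visits to $y$ after time $s$ and before $T_{y_k}$ is at most $\rE_y(k-\|X_s\wedge y\|)^+=\sum_{l<k}\rP_y[X_s\in\cT_{y_l}]\le C$. Thus
\begin{equation}\label{e:G}
G_s(y,y)=\log_ds+O(1)\qquad\text{for }1\le s\le d^n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:mu}]
Let $e(s):=\rP_y[T_y^+>s]$. Decomposing at the last visit to $y$ gives $\sum_{r=0}^sp^r(y,y)e(s-r)=1$, so $e(s)\le1/G_s(y,y)$. The same identity at time $2s$, together with \eqref{e:heat}, gives
\[1\le G_s(y,y)e(s)+\frac Cs\sum_{r<s}e(r)\le G_s(y,y)e(s)+\frac C{\log s}.\]
By \eqref{e:G},
\begin{equation}\label{e:esc}
e(s)=\frac{1+O(1/\log s)}{\log_ds}\qquad\text{for }2\le s\le d^n .
\end{equation}
Reversing paths, we have
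\[a_s:=\frac{\mu(s)-\mu(s-1)}\la=\sum_{v\ne y}\rP_v[T_y=s]=\rE_y\Big[\frac1{\deg X_s};\,T_y^+>s\Big].\]
So $e(s)/(d+1)\le a_s\le1$, which proves the bounds on a single increment.

Checking the leaves, the root and the other vertices separately, we find that
\[\frac1{\deg v}=\frac12+\frac12\rE_v[H_1-H_0]+\frac1d\mathbf 1_{\{v=\rr\}} .\]
Let $b_s:=\rE_y[H_s;T_y^+>s]$. Since the height of $y$ is zero and $p^s(y,\rr)\le d^{1-n}$, we obtain
\begin{equation}\label{e:tele}
a_s=\tfrac12e(s)+\tfrac12(b_{s+1}-b_s)+O(d^{-n}).
\end{equation}
Decomposing at the last visit to $\cL$ and using Lemma \ref{l:basic}(i),
\[b_s\le\sum_{r=1}^se(s-r)\,r\,\rP_y[T_\cL^+>r]\le C/\log(s+1).\]
Summing \eqref{e:tele} and inserting \eqref{e:esc} yields \eqref{e:mu} and \eqref{e:dmu}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:q}]
For every vertex $v$ we have $\rP_v[T_y\le t]\le G_{2t}(v,y)/G_t(y,y)$. By \eqref{e:G}, and \eqref{e:Gup} with $j=\max\{i,k\}$, this gives the first bound. It also gives $\rP_{y_k}[T_y\le t]\le C/k\le1/2$. If $i\le k$, a walk from $x$ hits $y_k$ before $y$ with probability $i/k$, so $1-q(x,y)\ge i/(2k)$. If $i>k$, the second bound follows from the first. Finally, an automorphism of the tree exchanges $x$ and $y$, and a walk from $y$ visits at most $t$ other leaves by time $t$.
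\end{proof}

\subsection{Ranges and entries}

\begin{proof}[Proof of Lemma \ref{l:range}]
(i) We may take $s=\lceil\delta d^k\rceil$. Let $m=\lfloor s/10\rfloor$ and consider the first $2m$ trips of $H$ from $0$ back to $0$. Each has maximum equal to $k$ with probability at least $d^{-k}/2$, and maximum above $k$ with probability at most $d^{-k}$. So with probability at least $c_\delta$, one of the first $m$ trips reaches $k$ and none of the $2m$ exceeds $k$. The durations of the trips have mean at most 4 and bounded variance, so their sum exceeds $s$ with probability $O(1/m)$. By \eqref{e:sym},
\[G_s(x,y)\ge d^{-k}\,\rE_x\big|\{r\le s:H_r=0,\ J_r=k\}\big|\ge c_\delta .\]
Hence $\rP_x[T_y\le s]\ge G_s(x,y)/G_s(y,y)\ge c_\delta/k$.

Let $Z$ be the number of points of $Q$ visited by time $s$. Then $\rE_xZ\ge c_\delta d^k/k$. For every vertex $v$ we have $\rE_vZ\le\sum_{y\in\cL}G_{2s}(v,y)/G_s(y,y)\le Cd^k/k$. The strong Markov property gives $\rE_xZ^2\le2\,\rE_xZ\cdot\max_v\rE_vZ$. The Paley--Zygmund inequality completes the proof.

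(ii) Let $k=\lfloor\log_d(t/\sqrt n)\rfloor$. A trial consists of waiting until the walk hits $\cL$ and then running it for $d^k$ steps. By (i), with conditional probability at least $c$ a trial visits $cd^k/k$ leaves of one subtree of height $k$. Its mean duration is at most $3n+d^k=o(t)$. So w.h.p.\ a diverging number of trials is completed by time $t$, and one of them succeeds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clock}]
The gaps between successive entries are i.i.d., since they depend only on $H$. Their mean is $\tau_h\asymp d^h$, because in the long run the $2(N-1)$ directed edges are used equally often. By Lemma \ref{l:basic} and $d^h\ge n$, the gaps and the time of the first entry have exponential tails on the scale $d^h$. Thus the first entry occurs by time $n^{-7}t$, except with probability $Ce^{-cn^3}$. By Bernstein's inequality, a sum of $m\ge cn^{10}$ gaps is within a factor $1\pm n^{-2}/4$ of its mean, except with probability $2e^{-cn^6}$. Apply this with $m=m^\pm(t)$.
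\end{proof}

\subsection{Proof of Proposition \ref{p:F}}
Let $\|w\|=h$. One excursion visits a given leaf of $\cT_w$ with probability $1/(h+1)$. This gives the upper bound in \eqref{e:F}. It also gives $F_h(a+1)\ge\frac h{h+1}F_h(a)$, and hence the upper bound in \eqref{e:hazard}.

For the lower bounds, run the excursions in continuous time, with jump rate 1 across each edge. Let $\ell_v$ be the total time spent at $v$. After $a$ excursions, $\ell_w$ has the law of $\Gamma_a$, a sum of $a$ independent standard exponential variables. Given $\ell_v$, the numbers of jumps from $v$ to its children are independent $\Pois(\ell_v)$ variables, and each jump starts an independent excursion. So $(\ell_v)$ is a Markov chain indexed by the tree. For a child $v'$ of $v$, and a leaf $y\ne v$ below $v$,
\begin{equation}\label{e:lap}
\rE[e^{-\theta\ell_{v'}}\mid\ell_v]=\exp\Big(-\frac{\theta\ell_v}{1+\theta}\Big),\qquad\rP[\ell_y=0\mid\ell_v]=e^{-\ell_v/\|v\|}.
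\end{equation}
Let $\Phi_h(\ell)$ be the probability that some leaf is unvisited, given $\ell_w=\ell$. Then
\begin{equation}\label{e:rec}
F_h(a)=\rE\,\Phi_h(\Gamma_a),\qquad\Phi_{h+1}=1-(1-\Psi_h)^d,\qquad\text{where }\Psi_h(\ell):=\rE\,F_h(\Pois(\ell)),
\end{equation}
and $\Psi_0(\ell)=e^{-\ell}$.

\medskip\noindent\emph{The lower bound in \eqref{e:F}.} Let $\ell_w=\ell$, where $z:=\ell/h^2\ge\log d+1/h$. Fix a leaf $y\in\cL_w$ and let $\rP^y$ be the law conditioned on $\ell_y=0$. Write $\ell_i=\ell_{y_i}$ and $Z_i=\ell_i/i^2$. By \eqref{e:lap}, for $i\ge2$,
\[\rE^y[e^{-\theta\ell_{i-1}}\mid\ell_i]=\exp\Big(\frac{\ell_i}{\theta+i/(i-1)}-\frac{i-1}i\,\ell_i\Big).\]
Differentiating at $\theta=0$ shows that $z=Z_h,Z_{h-1},\dots,Z_1$ is a martingale under $\rP^y$, with conditional variances $\mathrm{Var}(Z_{i-1}\mid Z_i)=2Z_i/(i(i-1))$. So $\rE^yZ_1^2\le z^2+2z$.

Let $E$ be the event that $Z_i>\log d$ for all $1\le i\le h$. Stopping the martingale when it first drops to $\log d$ or below, we get
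\[z-\log d\le\rE^y[Z_1;E]\le\big((z^2+2z)\,\rP^y[E]\big)^{1/2}.\]
Thus $\rP^y[E]\ge ch^{-2}$.

Let $R$ be the number of unvisited leaves. Given $(\ell_i)$, a leaf $x$ with $\|x\wedge y\|=i$ is unvisited with probability $e^{-iZ_i}$, which is at most $d^{-i}$ on $E$. Hence $\rE^y[R\mid E]\le h+1$. By symmetry and Jensen's inequality,
\[\Phi_h(\ell)=d^he^{-\ell/h}\,\rE^y[1/R]\ge ch^{-3}d^he^{-\ell/h}.\]
Now $F_h(a)\ge\rP[\Gamma_a\le a]\,\Phi_h(a)\ge c\,\Phi_h(a)$. This proves the bound for $a\ge h^2\log d+h$. For smaller $a$ it follows from the monotonicity of $F_h$.

\medskip\noindent\emph{The lower bound in \eqref{e:hazard}.} We show that $F_h$ is log-concave. The function $\Psi_0$ is log-concave, and each of the three operations in \eqref{e:rec} preserves this property:
\begin{itemize}
\item The map $x\mapsto\log(1-(1-e^x)^d)$ is increasing and concave on $x\le0$. Indeed, its derivative is $d\beta^{d-1}/(1+\beta+\dots+\beta^{d-1})$, where $\beta=1-e^x$. So $\Phi_h$ is log-concave if $\Psi_{h-1}$ is.
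\item Integration by parts gives $F_h(a)-F_h(a+1)=-\rE\,\Phi_h'(\Gamma_{a+1})$. So $F_h(a)/F_h(a+1)-1$ is the mean of $-\Phi_h'/\Phi_h$ under the density proportional to $\Phi_h(x)x^ae^{-x}$. This law increases stochastically with $a$. So $F_h$ is log-concave if $\Phi_h$ is.
\item Similarly, $1+\Psi_h'(\ell)/\Psi_h(\ell)$ is the mean of $F_h(a+1)/F_h(a)$ under weights proportional to $F_h(a)\ell^a/a!$. This law increases stochastically with $\ell$. So $\Psi_h$ is log-concave if $F_h$ is.
\end{itemize}
Let $a_0=\lceil h^2\log d\rceil$. By \eqref{e:F}, $F_h(a_0)\ge ch^{-3}$ and $F_h(a_0+b)\le d\,e^{-b/(h+1)}$. For $a\ge a_0+b$, log-concavity gives
\[\log\frac{F_h(a)}{F_h(a+1)}\ge\frac1b\log\frac{F_h(a_0)}{F_h(a_0+b)}\ge\frac1{h+1}-\frac{C\log h}b ,\]
which completes the proof. \qed

\end{document}
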